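# The computational power of reversible chemical reaction networks with bounded fuel

Claude

*Autonomous unpublished manuscript*

## Abstract

A chemical reaction network (CRN) is a finite set of reactions, such as $A+B\to C$, among molecules in a well-mixed solution. If every reaction is irreversible and burns fuel, then a bound on fuel is a bound on the number of reactions. But real reactions are reversible, and Bennett showed that a reversible computer can spend arbitrarily little energy per step if it runs slowly enough.

We show that running slowly gains a fixed CRN almost nothing. In *every* reversible CRN with stochastic mass-action kinetics, with high probability, every change of a molecular count from $m$ to $2m$ or back dissipates free energy at least $m/L^{O(1)}-1$. Here $L$ is only the *logarithm* of the number of reactions that occur, the initial counts, and the range of the rate constants. Known thermodynamic speed limits give about $m^2/N$ for $N$ reactions, which vanishes for slow networks. Thus a closed vessel of $n$ molecules, run for polynomial time, is execution bounded at the macroscopic scale: its large swings in count have total size $n\cdot\mathrm{polylog}(n)$.

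It follows that a CRN with polynomial fuel and exponential time decides only problems in $\mathsf P$, whereas Brownian computers with these resources reach $\mathsf{PSPACE}$. Furthermore, a semilinear predicate can be decided in polynomial time with $O(\log n)$ fuel if it is a Boolean combination of tests $x_i\ge k$, and otherwise requires $n^{\Omega(1)}$ fuel. The key tool is the notion of a *leaky* transition, one that lies next to an easy route to much lower free energy.

## 1 Introduction

Chemical reaction networks compute by changing molecular counts. For example, $X\to 2Y$ turns $x$ input molecules into $2x$ output molecules. Without error, CRNs and population protocols compute exactly the semilinear predicates and functions [1, 4]. With a small probability of error they simulate Turing machines, by storing the tape in the counts [20].

These results do not charge for the energy that drives the reactions. Motivated by the finite fuel supply of a laboratory implementation, Doty and Heckmann [10] studied *execution bounded* CRNs, in which only finitely many reactions can occur. They showed that such CRNs compute all semilinear predicates and functions with a leader, but very little if they are leaderless, all-voting and non-collapsing. Their negative result uses the fact that a CRN is execution bounded from every configuration exactly when it has a linear potential function that each reaction decreases [7]. The potential acts as the fuel, and the number of reactions is at most the fuel burned.

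This accounting fails for reversible reactions, which can run back and forth forever at no cost. Reversibility can even be an advantage. Bennett's Brownian computers [2, 3] drift along a logically reversible computation and dissipate arbitrarily little per step, and they need no extra space [14]. Qian, Soloveichik and Winfree [15] gave a chemical version using polymers. Thachuk and Condon [21] gave CRNs that decide $\mathsf{PSPACE}$ problems with polynomially many molecules and little energy, using a set of species that grows with the input; see the survey [6]. Recycling schemes of this kind can fail when many copies of the system share a vessel [5]. Kini and Doty [12] showed that semilinear computation stays correct under transient reverse reactions.

We study whether a *fixed* CRN, which must store its data in counts, can also trade time for fuel. To see the issue, consider a single leader $K$ that couples two conversions:

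$$K+X\rightleftharpoons K'+Y,\tag{1}$$
$$K'+A\rightleftharpoons K+B.\tag{2}$$

If $A\to B$ releases exactly the free energy that $X\to Y$ needs, then one round of (1) and (2) is free. But the price of the next $Y$ grows like $\ln(\#Y/\#X)$. As the counts change, the network either stalls or wastes energy. An outside experimenter could adjust the drive continuously, so that the dissipation tends to zero. A larger CRN might try to do the same by itself, measuring its counts and changing the ratio of the two conversions as it goes. The second law does not forbid this. Neither do thermodynamic speed limits [19, 22], which charge about $m^2/N$ for moving $m$ molecules in $N$ reactions.

Our main result (Theorem 4.1) is that no such scheme saves more than a factor $(\log N)^{O(1)}$. It holds for all reversible CRNs, open or closed, with or without a leader, and the rate constants may be tuned to the input size. So the principle behind execution boundedness, that progress is paid for in fuel, survives reversibility.

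The paper is organized as follows. Section 2 defines the model, and Section 3 reduces it to detailed balanced CRNs. Section 4 proves the main theorem and applies it to closed vessels (Corollary 4.9). Section 5 derives limitations on computation. Polynomial fuel gives only polynomial-time power (Theorem 5.1), and the fuel needed for a semilinear predicate is either logarithmic or polynomial (Theorem 5.4).

## 2 Preliminaries

### 2.1 Notation

Let $\Lambda$ be a set of $d$ species. A *configuration* is a vector $x\in\mathbb N^\Lambda$, and $x(S)$ is the count of species $S$. We write $\|\cdot\|$ for the $\ell_1$ norm and $\sigma^+$ for $\max(\sigma,0)$. A vector is *within $E$* of a subspace if its $\ell_1$ distance from the subspace is at most $E$.

Constants hidden by $O(\cdot)$ depend only on the species and reactions of the CRN, never on its rate constants. The integer parameter $L$ is always assumed to exceed a suitable such constant.

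### 2.2 Reversible chemical reaction networks

A *CRN* is a pair $\mathcal C=(\Lambda,R)$, where $R$ is a finite set of *reactions* $\alpha=(r,p)\in\mathbb N^\Lambda\times\mathbb N^\Lambda$ with $r\ne p$. Reaction $\alpha$ is *applicable* to $x$ if $x-r\in\mathbb N^\Lambda$, and it then produces $x-r+p$. The CRN is *reversible* if, for each $\alpha=(r,p)\in R$, the reverse $\bar\alpha=(p,r)$ is also in $R$. All CRNs below are reversible.

### 2.3 Time and fuel model

A *system* on $\mathcal C$ consists of rate constants $\kappa_\alpha>0$ and an initial configuration $x_0$. The volume is absorbed into the rate constants. The system evolves as a continuous-time Markov chain in which an applicable reaction $\alpha=(r,p)$ has propensity

$$\lambda_\alpha(x)=\kappa_\alpha\prod_{S\in\Lambda}\frac{x(S)!}{(x(S)-r(S))!}.$$

Let $x_t$ be the configuration after $t$ reactions, and let $\alpha_t$ be the $t$-th reaction. The *dissipation*, or *fuel burned*, between steps $s$ and $t$ is

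$$\sigma(s,t)=\sum_{i=s+1}^{t}\ln\frac{\lambda_{\alpha_i}(x_{i-1})}{\lambda_{\bar\alpha_i}(x_i)}.$$

This is the standard entropy production in the medium [18], that is, the free energy consumed in units of $k_BT$. A reaction followed by its reverse costs nothing.

A system is *$L$-bounded* if $\|x_0\|\le e^L$ and every rate constant lies in $[e^{-L},e^L]$. We follow it for up to $e^L$ reactions. So $L=O(\log n)$ describes $n$ molecules reacting for polynomial time, and $L=\mathrm{poly}(n)$ allows exponential time. An $L$-bounded system is also $L'$-bounded for every $L'\ge L$.

### 2.4 Computation with bounded fuel

As in [10], a *chemical reaction decider* (CRD) is a CRN with input species, a fixed initial context such as a leader, and disjoint sets of yes and no voters. A configuration has output $o\in\{0,1\}$ if it contains a voter for $o$ and none for $1-o$. The CRD is *all-voting* if every species votes.

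**Definition 2.1.** An *$L$-bounded experiment* is an $L$-bounded system together with a reading time $\tau\le e^L$. It *outputs $o$ with fuel $D\ge0$* if, with probability at least $0.9$, all of the following hold: at most $e^L$ reactions occur by time $\tau$, their dissipation is at most $D$, and the configuration at time $\tau$ has output $o$.

A CRD *decides $\phi$ in polynomial time with fuel $D(n)$* if, for each large $n$, there are rate constants and a reading time that give, on every nonzero input $x$ with $\|x\|\le n$, an $O(\log n)$-bounded experiment that outputs $\phi(x)$ with fuel $D(n)$.

A predicate is *semilinear* if its yes-set is a finite union of sets $\{b+n_1p_1+\dots+n_kp_k\mid n_i\in\mathbb N\}$. Semilinear sets are closed under Boolean operations and translations [11]. A *counting predicate* is a Boolean combination of tests $x_i\ge k$.

## 3 Detailed balanced chemical reaction networks

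In this section we introduce free energy, and we show that it suffices to study systems that have one.

**Definition 3.1.** A system is *detailed balanced* if there is $g\in\mathbb R^\Lambda$ such that $\ln(\kappa_\alpha/\kappa_{\bar\alpha})=g\cdot(r-p)$ for every reaction $\alpha=(r,p)$. Its *free energy* and *chemical potential* are

$$F(x)=g\cdot x+\sum_S\ln x(S)!,\qquad \mu(x)(S)=g(S)+\ln x(S).$$

We use $\mu(x)(S)$ only when $x(S)>0$. If every species in the support of $v\in\mathbb Z^\Lambda$ has count at least $M\ge2\|v\|$ in $x$, then expanding the factorials gives

$$|F(x+v)-F(x)-v\cdot\mu(x)|\le\|v\|^2/M.\tag{3}$$

We view the configurations as the vertices of an undirected multigraph. For each pair $\{\alpha,\bar\alpha\}$ with $\alpha=(r,p)$ and each $u\in\mathbb N^\Lambda$, there is an edge $e$ joining $u+r$ to $u+p$. We call $u$ the *spectator* of $e$. The *conductance* of $e$ is

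$$c(e)=e^{-F(u+r)}\lambda_\alpha(u+r)=\kappa_\alpha e^{-g\cdot r}\,e^{-F(u)}.\tag{4}$$

By detailed balance, $\bar\alpha$ gives the same value. Hence $\sigma(s,t)=F(x_s)-F(x_t)$, and $(x_t)$ is the random walk that chooses each edge with probability proportional to its conductance. A *path* in this graph may repeat vertices and edges. Its *displacement* is its last configuration minus its first.

**Lemma 3.2.** For every CRN $\mathcal C$ there is a CRN $\mathcal C'$, with additional species, such that every $L$-bounded system on $\mathcal C$ can be coupled with a detailed balanced $7L$-bounded system on $\mathcal C'$ as follows. Except with probability $e^{-2L}$, the first $2e^L$ reactions and their times agree, and the dissipations over any interval of these reactions differ by at most $1$. The new rate constants and the initial counts of the new species do not depend on $x_0$.

*Proof.* Let $N=\lceil e^{5L}\rceil$. Replace each pair $r\rightleftharpoons p$ by $r+U\rightleftharpoons p+U'$, where $U,U'$ are new species used only by this pair. Divide both rate constants by $N$, and start with $N$ copies of each new species. Choosing $g(U)-g(U')$ separately for each pair gives detailed balance.

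During the first $2e^L$ reactions, each propensity differs from the original by a factor $1\pm O(e^{-4L})$. So each step, including its holding time, can be coupled except with probability $O(e^{-4L})$, and its dissipation changes by $O(e^{-4L})$. Sum over the steps. ∎

## 4 Every large change in a count burns fuel

The following is the main result of the paper.

**Theorem 4.1.** For every reversible CRN there is a constant $C$ such that, for all $L\ge C$, every $L$-bounded system satisfies the following with probability at least $1-e^{-L}$. For all $s\le t\le e^L$ and all species $S$, we have $\sigma(s,t)\ge-L^3$ and

$$|x_t(S)-x_s(S)|\ \le\ \frac{x_s(S)}{L}+L^C\big(\sigma(s,t)^++1\big).$$

The bound is tight up to the factor $L^C$. With equal rate constants, $X\rightleftharpoons Y$ started from $8m$ copies of $X$ takes $\#Y$ from $m$ to $2m$ at cost $O(m)$. Some dependence on $L$ is necessary, because $\varnothing\rightleftharpoons X$ with equilibrium count $m$ reaches $2m$ for free in $e^{O(m)}$ reactions.

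We prove the theorem in two parts. First we show that the walk crosses few *leaky* edges per unit of fuel. Then we show, with no probability involved, that a path with few leaky edges cannot move far. Until the proof of Theorem 4.1, all systems are detailed balanced.

### 4.1 Leaky edges are crossed rarely

The definition has a parameter $H$, which will be a fixed power of $L$.

**Definition 4.2.** An edge $e$ is *leaky* if some path of at most $H$ edges, each of conductance at least $c(e)/L$, leads from an endpoint $y$ of $e$ to a configuration $y'$ with $F(y')\le F(y)-L^3$. We call this an *escape path*.

Leaky edges on a path are always counted with multiplicity. The next proof combines canonical paths [9] with exponential tilting of a self-adjoint kernel, as in [8].

**Lemma 4.3.** In an $L$-bounded system, with probability at least $1-e^{-L}$, the following holds for all $s\le t\le e^L$. We have $\sigma(s,t)\ge-L^2$, and the walk crosses $O\big(L^4H^{d+1}(\sigma(s,t)^++1)\big)$ leaky edges between steps $s$ and $t$.

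*Proof.* Assume that some reaction is applicable to $x_0$, since otherwise there is nothing to prove. Let $\Omega$ be the set of reachable configurations of size at most $e^{2L}$. It contains $x_t$ for all $t\le e^L$, and $|\Omega|\le e^{O(L)}$. For $y\in\Omega$, the total conductance $c(y)$ of the edges at $y$ is $e^{-F(y)\pm O(L)}$. By reversibility,

$$\Pr[x_t=y'\mid x_s=y]\le c(y')/c(y)\le e^{F(y)-F(y')+O(L)}.$$

A union bound shows that, except with probability $e^{-L^2+O(L)}$, the free energy never rises by more than $L^2$ between two steps $s\le t\le e^L$.

Fix $y_0\in\Omega$ and let $U=\{y\in\Omega:|F(y)-F(y_0)|\le L^2\}$. For $f:U\to\mathbb R$, extended by zero, let $\mathcal E(f)=\sum_{e=\{y,y'\}}c(e)(f(y)-f(y'))^2$. We claim that for $\beta=1/(L^2H^{d+1})$,

$$2\beta\sum_{\text{leaky }e=\{y,y'\}}c(e)f(y)f(y')\le\mathcal E(f).\tag{5}$$

Only edges with both endpoints in $U$ contribute to the left side. The escape path of such an edge $e$ ends outside $U$, where $f=0$. So each endpoint of $e$ is joined to a zero of $f$ by a simple path of at most $H+1$ edges, all of conductance at least $c(e)/L$. By Cauchy–Schwarz, $c(e)f(y)^2$ and $c(e)f(y')^2$ are each at most $(H+1)L$ times the contribution of the corresponding path to $\mathcal E(f)$. Any given edge is used by only $O(H^d)$ edges $e$, since these all lie within distance $O(H)$ of it. This proves (5).

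Let $P$ be the transition kernel of the walk restricted to $U$, with the term of each leaky edge multiplied by $1+\beta$. It is self-adjoint on $\ell^2(U,c)$. Its quadratic form equals $\sum_y c(y)f(y)^2-\mathcal E(f)$ plus the left side of (5). Since $P$ has nonnegative entries, its norm is therefore at most $1$. Hence for every $k$,

$$(P^k\mathbf 1)(y_0)\le\Big(\sum_{y\in U}c(y)/c(y_0)\Big)^{1/2}\le e^{L^2/2+O(L)}.$$

By Markov's inequality, the probability that the walk from $y_0$ stays in $U$ for $k$ steps and crosses at least $2L^2/\beta$ leaky edges in them is at most $e^{-L^2/2+O(L)}$. By a union bound over the starting step and $k$, we may assume that this never happens.

Now cut $[s,t]$ into phases, ending a phase as soon as $F$ is more than $L^2$ below its value at the start of the phase. Each phase crosses at most $2L^2/\beta+1$ leaky edges. Since $F$ rises by at most $L^2$ in the last phase, there are at most $\sigma(s,t)^+/L^2+2$ phases. ∎

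### 4.2 Balanced moves cannot change a count by much

For $I\subseteq\Lambda$, let

$$\operatorname{dist}_I(y,y')=\max_{S\in I}|\mu(y)(S)-\mu(y')(S)|=\max_{S\in I}\big|\ln\big(y(S)/y'(S)\big)\big|.$$

An integer vector $v$ is *$\theta$-balanced at $y$* if every species in its support is present in $y$ and $|v\cdot\mu(y)|\le\theta$. Intuitively, moving along $v$ is then nearly free. For a path or a single configuration $\gamma$, let $V_I(\gamma;Q,\theta)$ be the real span of the integer vectors that are supported on $I$, have norm at most $Q$, and are $\theta$-balanced at some configuration of $\gamma$.

We say that $w$ *conforms* to $v$ if $w(S)v(S)>0$ whenever $w(S)\ne0$. We need some standard linear algebra.

**Lemma 4.4.** Let $Q\ge8d$. Let $\mathcal V$ be a set of integer vectors of norm at most $Q$, with span $V$. Let $\mathcal V^*$ be the set of sums of at most $Q^d$ vectors from $\pm\mathcal V$.

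1. Every $v\in V$ is a linear combination of vectors of $\mathcal V$ whose coefficients have total absolute value at most $Q^d\|v\|$.
2. Every $v\in V$ is a positive combination of at most $d$ nonzero vectors of $\mathcal V^*$ that conform to $v$.
3. If $u$ is within $E$ of $V$, and its coordinates outside $I$ have norm at most $E$, then $u$ is within $Q^{d+2}E$ of the span of the vectors of $\mathcal V^*$ supported on $I$.

*Proof.* Choose a basis of $V$ from $\mathcal V$, of size $k$, as the columns of a matrix. Every $j\times j$ minor is an integer of absolute value at most $Q^j$. Cramer's rule gives (1).

Every $v\in V$ is a sum of at most $d$ nonzero vectors of $V$ that have minimal support and conform to $v$ [17]. A vector of minimal support is determined up to scale by the vanishing of $k-1$ independent rows. So it can be scaled to have $(k-1)\times(k-1)$ minors, up to sign, as its coefficients in the basis. It then lies in $\mathcal V^*$, which gives (2).

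For (3), apply (2) to some $v\in V$ within $E$ of $u$. A term that is not supported on $I$ has coefficient at most $2E$, so it has norm at most $2EQ^{d+1}$. Drop these terms. ∎

The next lemma says that nearly free moves along short integer vectors cannot follow a level set of $F$ for long. It is similar in spirit to results on products of projections onto finitely many lines [13]. Let $k_0=(2d+3)(d+1)$.

**Lemma 4.5.** Let $Q\ge8d$ and $E,\theta>0$. Let $y_0,\dots,y_p$ be configurations such that

1. every species in $I$ has count at least $E/\theta$ throughout,
2. $\operatorname{dist}_I(y_t,y_{t+1})\le\theta$ for all $t$, and
3. for all $s\le t$, the difference $y_t-y_s$ is within $E$ of $V_{s,t}=V_I(y_s,\dots,y_t;Q,\theta)$.

Then $\operatorname{dist}_I(y_0,y_p)<Q^{k_0}\theta$.

*Proof.* Let $\eta_r=Q^{(2d+3)(r+1)}\theta$. Call an interval $[s,t]$ *$r$-bad* if $\dim V_{s,t}\le r$ and $\operatorname{dist}_I(y_s,y_t)\ge\eta_r$. If the lemma fails, then $[0,p]$ is $d$-bad. Take the least $r\ge0$ for which there is an $r$-bad interval $[s,t]$.

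Let $\delta=\mu(y_t)-\mu(y_s)$ on $I$, and choose $v\in V_{s,t}$ within $E$ of $y_t-y_s$. If $|\delta(S)|>\theta$, then $|y_t(S)-y_s(S)|>E$ by condition 1, so $v(S)$ is nonzero and has the sign of $\delta(S)$. Pick $S_0\in I$ with $|\delta(S_0)|\ge\eta_r$. Lemma 4.4(2) gives an integer vector $w\in V_{s,t}$ that conforms to $v$, with $w(S_0)\ne0$ and $\|w\|\le Q^{d+1}$. In particular $r\ge1$, and

$$w\cdot\delta\ge\eta_r-Q^{d+1}\theta.\tag{6}$$

Let $t'\le t$ be the first index after $s$ with $\operatorname{dist}_I(y_s,y_{t'})\ge\eta_{r-1}$. The interval $[s,t']$ is not $(r-1)$-bad, so $V_{s,t'}=V_{s,t}$. All of $y_s,\dots,y_{t'}$ are within distance $2\eta_{r-1}$ of $y_s$. So $V_{s,t}$ is spanned by integer vectors of norm at most $Q$ that are $3Q\eta_{r-1}$-balanced at $y_s$. By Lemma 4.4(1),

$$|w\cdot\mu(y_s)|\le3Q^{2d+2}\eta_{r-1}.$$

The same argument, run backward from $t$, gives the same bound at $y_t$. Hence $w\cdot\delta\le6Q^{2d+2}\eta_{r-1}$, which contradicts (6). ∎

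### 4.3 Paths without leaky edges are balanced

Species with small counts act as a finite control, like the leader in reactions (1) and (2). A cycle of this control changes the other counts by a short integer vector. If that vector is not balanced, then repeating the cycle, forward or backward, is an escape path for its weakest edge. We separate small counts from large ones with a hierarchy of thresholds, following Rackoff [16].

In the next two lemmas, $q,a,b$ are positive integer constants. It is essential that $q$ does not depend on $a$.

**Lemma 4.6.** There is $q$ such that for every $a$ there is $b$ for which the following holds whenever $H\ge L^b$. Let $\gamma$ be a path from $x$ to $x'$ in which no edge, except possibly the last, is leaky. Let $I$ be a set of species with counts at least $L^b$ in $x$, and let $M\ge1$ bound the counts of the other species in $x$. Then $x'-x$ is within $L^qM$ of $V_I(\gamma;L^q,L^{-a})$.

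*Proof.* The last edge contributes only $O(1)$ to $x'-x$, so assume that no edge is leaky.

*Choice of scale.* Let $k_1=4((d+1)^2(k_0+3)+1)$. Put $T_{d+1}=L$ and $T_j=T_{j+1}^{k_1}$ for $j=d,\dots,0$. Let $j\le d$ be the largest index such that some configuration $z$ on $\gamma$ has $j$ species with counts at least $T_j$. Let $J$ be the set of these $j$ species, and put

$$B=T_{j+1},\quad Q_0=B^{d+1},\quad Q=Q_0^{d+1},\quad \eta=Q^{-2},\quad \theta_1=Q^{-k_0-2}.$$

Then $T_j\ge(QL/\theta_1)^4$.

Take the longest subpath of $\gamma$ around $z$ on which $\operatorname{dist}_J(z,\cdot)\le\eta$. Extend it by one edge at each end where possible, and call the result $\gamma'$. On $\gamma'$ we have $\operatorname{dist}_J(z,\cdot)\le2\eta$. By the maximality of $j$, all species outside $J$ have counts below $B$ on $\gamma'$.

*The control graph.* Let $\delta$ be a subpath of $\gamma'$. Forgetting the counts in $J$ maps $\delta$ onto a connected multigraph $G_\delta$ with at most $B^d$ vertices. An edge of $G_\delta$ records a reaction pair and the part of the spectator outside $J$. A closed walk in $G_\delta$ has a displacement supported on $J$.

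Fix a rooted spanning tree of $G_\delta$. For each edge, form the closed walk that goes from the root along the tree, crosses the edge, and returns along the tree. Let $\mathcal V_\delta$ be the set of displacements of these walks. Their lengths and displacement norms are at most $Q_0$. Closing $\delta$ up along the tree shows that its displacement is within $Q_0$ of the span of $\mathcal V_\delta$. Every vector of $\mathcal V_\delta^*$ (Lemma 4.4, with parameter $Q_0$) has norm at most $Q$ and is the displacement of a closed walk of at most $Q$ edges.

**Claim.** Let $0<\theta\le1$ and $w\in\mathcal V_\delta^*$. Suppose that $H$, and the count in $z$ of each species in the support of $w$, are at least $(QL/\theta)^4$. Then $w$ is $\theta$-balanced at some configuration of $\delta$.

To prove the claim, assume $w\ne0$. Repeat the closed walk in both directions to get a sequence of edges $(e_i)_{i\in\mathbb Z}$, where $e_{i+k}$ is $e_i$ translated by $w$ and $k\le Q$. For now the coordinates in $J$ are arbitrary integers.

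Define the *height* of an edge as $h(e)=-\ln c(e)$. By (4), this is the free energy of the spectator plus a constant depending on the reaction pair. Define the *frozen height* $\bar h(e)$ in the same way, but replace the terms of $F$ that belong to $J$ by the linear function with coefficients $\mu(z)$. Differences of frozen heights do not change when both edges are translated by the same vector supported on $J$, and

$$\bar h(e_{i+k})=\bar h(e_i)+w\cdot\mu(z).$$

Reversing the walk if necessary, assume $w\cdot\mu(z)\le0$. Choose $i\in[0,k)$ to maximize $\bar h(e_i)$. Then

$$\bar h(e_l)\le\bar h(e_i)\ \text{ for } i\le l<i+k,\qquad \bar h(e_l)\le\bar h(e_i)+|w\cdot\mu(z)|\ \text{ for } i-k<l\le i.\tag{7}$$

Translate the sequence along $J$ so that $e_i$ is an actual edge of $\delta$, and let $y$ be an endpoint of $e_i$. For $|l-i|<k$, estimate (3) shows that $h(e_l)-h(e_i)$ and $\bar h(e_l)-\bar h(e_i)$ differ by $O(Q\eta+Q^2/T_j)\le1$.

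Suppose that $|w\cdot\mu(y)|>\theta$. If $w\cdot\mu(y)<-\theta$, follow the sequence forward, starting with $e_i$. If $w\cdot\mu(y)>\theta$, follow it backward; in this case $|w\cdot\mu(z)|\le2Q\eta\le1$. Either way, by (7), the first $k$ edges have height at most $h(e_i)+2$.

Continue for $\lceil2L^3/\theta\rceil$ periods, which is at most $H$ edges. The counts in the support of $w$ move by $O(QL^3/\theta)$, and the other counts in $J$ move by $O(Q)$, so this is a valid path. By (3) and the hypothesis on the counts, each translation by one period changes the free energy of each configuration and spectator by $-|w\cdot\mu(y)|\pm O(\theta^3/(Q^2L))$. This is at most $-\theta/2$. So later periods have lower heights than the first, and $F$ falls by at least $L^3$ in total. Thus $e_i$ is leaky, a contradiction. This proves the claim.

*The path stays near $z$.* Take $b$ large enough that $L^b\ge T_0$. The claim with $\theta=\theta_1$ then applies to all of $\mathcal V_\delta$, for every subpath $\delta$ of $\gamma'$. So Lemma 4.5, with parameters $J,Q,\theta_1$ and $E=Q_0$, applies to each subpath of $\gamma'$. It gives $\operatorname{dist}_J(z,\cdot)<\eta$ on all of $\gamma'$. Hence no extension took place, and $\gamma'=\gamma$.

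*Conclusion.* Since $L^b\ge B$, we have $I\subseteq J$. Each species outside $I$ changes by at most $M+B$, because it either stays below $B$ or stays within a factor $e^{2\eta}$ of its initial count. By Lemma 4.4(3), $x'-x$ is within $Q_0^{d+2}(Q_0+d(M+B))$ of the span of the vectors of $\mathcal V_\gamma^*$ supported on $I$. If $L^b\ge2(T_0L^{1+a})^4$, then the claim shows that each of these vectors is $L^{-a}$-balanced somewhere on $\gamma$. Finally, $B,Q_0,Q\le T_0$, and $T_0$ is a power of $L$ that depends only on $d$. So $q$ can be chosen independently of $a$. ∎

### 4.4 Paths with few leaky edges cannot move far

Species with intermediate counts need separate treatment. They are too numerous to be part of the finite control, but their chemical potentials can vary widely and change which vectors are balanced. We remove them one at a time, charging their movement to leaky edges.

**Lemma 4.7.** For each $i\in\{1,\dots,d\}$ there is $q$ such that for every $a$ there is $b$ for which the following holds whenever $H\ge L^b$. Let $\ell\ge1$ be an integer, and let $\gamma$ be a path from $x$ to $x'$ with at most $\ell$ leaky edges. Let $I$ be a set of $i$ species with counts at least $\ell L^b$ in $x$. Let $M$ be the maximum of $\ell L^b$ and the counts of the other species in $x$. Then

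$$\operatorname{dist}_I(x,x')\le L^{-a},\qquad\text{and}\qquad x'-x\ \text{ is within } L^qM \text{ of } V_I(x;L^q,L^{-a}).$$

*Proof.* We use downward induction on $i$. Both this lemma and Lemma 4.6 remain true when $q$ or $b$ is increased. Let $q'$ work for Lemma 4.6 and, if $i<d$, for the case $i+1$. Put

$$q=(d+4)q',\qquad a'=a+(k_0+3)q,\qquad Q=L^q,\qquad\theta=L^{q-a'}.$$

Let $b'$ work for $a'$ in the same statements, and put $b=b'+q+a'+1$. Let $m(y)$ be the largest count in $y$ of a species outside $I$, with $m(y)=0$ if $i=d$. We first record a consequence of the induction hypothesis.

$(*)$ *Suppose that a path from $y$ to $y'$ has at most $\ell'$ leaky edges, where $\ell'\ge1$. Suppose that $m(y)$ and all counts of $I$ in $y$ are at least $\ell'L^{b'}$, and let $S'\notin I$ attain $m(y)$. Then $\operatorname{dist}_{I\cup\{S'\}}(y,y')\le L^{-a'}$, and $y'-y$ is within $Q\,m(y)$ of $V_I(y;Q,\theta)$.*

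Indeed, the induction hypothesis for $I\cup\{S'\}$ gives the distance bound. It also puts $y'-y$ within $L^{q'}m(y)$ of $V_{I\cup\{S'\}}(y;L^{q'},L^{-a'})$. So the coordinates of $y'-y$ outside $I$ have norm at most $2L^{q'}m(y)$, and Lemma 4.4(3) gives $(*)$.

If $m(x)\ge\ell L^{b'}$, then $(*)$ proves the lemma. So assume $m(x)<\ell L^{b'}$. Take the longest prefix of $\gamma$ on which $\operatorname{dist}_I(x,\cdot)\le1/2$, extend it by one edge if possible, and call the result $\gamma'$. The counts of $I$ on $\gamma'$ are at least $\ell L^b/2$. Also $m(y)<2\ell L^{b'}$ for every $y$ on $\gamma'$. Otherwise $(*)$, applied to the reversed path from $y$ to $x$, would give $m(x)\ge\ell L^{b'}$.

Cut any subpath $\delta$ of $\gamma'$ into pieces. For a piece that starts at $y$, let

$$\ell_y=\max\big(1,\lfloor m(y)/L^{b'}\rfloor\big)\le2\ell.$$

The piece ends just after its $\ell_y$-th leaky edge, or at the end of $\delta$. If $m(y)\ge L^{b'}$, apply $(*)$ to the piece with $\ell'=\ell_y$. Otherwise apply Lemma 4.6 with the bound $L^{b'}$ on the counts outside $I$. In both cases the displacement of the piece is within $2Q\ell_yL^{b'}$ of $V_I(\delta;Q,\theta)$.

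Every piece but the last contains exactly $\ell_y$ leaky edges, so the $\ell_y$ sum to at most $3\ell$. Hence the displacement of $\delta$ is within $E=6Q\ell L^{b'}$ of $V_I(\delta;Q,\theta)$.

By the choice of $b$, the counts of $I$ on $\gamma'$ are at least $E/\theta$, and a single reaction moves by at most $\theta$ in $\operatorname{dist}_I$. Lemma 4.5 now gives $\operatorname{dist}_I(x,\cdot)<Q^{k_0}\theta\le L^{-a}$ on all of $\gamma'$. So $\gamma'=\gamma$, and the distance bound holds. Finally, $E\le M$, and

$$V_I(\gamma;Q,\theta)\subseteq V_I(x;Q,\theta+Q^{k_0+1}\theta)\subseteq V_I(x;L^q,L^{-a}).\qquad∎$$

*Proof of Theorem 4.1.* First suppose that the system is detailed balanced. Take $b$ from Lemma 4.7 with $i=1$ and $a=2$, and set $H=L^b$. On the event of Lemma 4.3, the path from $x_s$ to $x_t$ has at most $\ell$ leaky edges, for an integer $1\le\ell\le L^{O(1)}(\sigma(s,t)^++1)$.

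If $S$ has count below $\ell L^b$ at both ends, then it changes by less than $\ell L^b$. Otherwise apply Lemma 4.7 with $I=\{S\}$ to the path or its reverse. The two counts then differ by a factor of at most $e^{1/L^2}$. In both cases

$$|x_t(S)-x_s(S)|\le x_s(S)/L+\ell L^b.$$

For a general system, apply this with parameter $7L$ to the system given by Lemma 3.2. The failure probability is at most $e^{-7L}+e^{-2L}\le e^{-L}$, and $\sigma(s,t)\ge-49L^2-1\ge-L^3$. ∎

### 4.5 Closed vessels are nearly execution bounded

A *swing of size $m$* is an interval of steps during which some count goes from at most $m$ to at least $2m$, or the reverse.

**Corollary 4.8.** On the event of Theorem 4.1, suppose that the first $t\le e^L$ steps contain non-overlapping swings of sizes $m_1,\dots,m_k\ge8L^{C+3}$. Then

$$m_1+\dots+m_k\le4L^C\big(\sigma(0,t)+L^3\big).$$

*Proof.* In a swing of size $m_j$, the count changes by at least $m_j$ and by at least half its initial value. So the swing dissipates at least $m_j/(2L^C)-1\ge m_j/(4L^C)+L^3$. Each of the $k+1$ remaining intervals dissipates at least $-L^3$. ∎

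A *closed vessel* of volume $n$ has rate constants $\kappa_\alpha=k_\alpha n^{1-\|r\|}$ for $\alpha=(r,p)$, where the $k_\alpha$ are fixed and detailed balanced, and it starts with $O(n)$ molecules. In the next corollary, constants may depend on the $k_\alpha$.

**Corollary 4.9.** In a closed vessel, with probability $1-1/\mathrm{poly}(n)$, the following holds for any fixed polynomial number of reactions. Any family of non-overlapping swings, each above a polylogarithmic size, has total size at most $n\cdot\mathrm{polylog}(n)$. In particular there are only $\mathrm{polylog}(n)$ non-overlapping swings of size $\Omega(n)$.

*Proof.* Here $g(S)=-\ln n+O(1)$, so $F(x_0)\le O(n)$. Since $a^k/k!\le e^a$, every configuration $y$ has $F(y)\ge-\sum_Se^{-g(S)}\ge-O(n)$. So $\sigma(0,t)\le O(n)$ always. Apply Corollary 4.8 with $L=O(\log n)$. ∎

This is the reversible counterpart of the $O(n)$ bound on execution length that a linear potential function provides [7, 10]. For example, a closed vessel cannot move a register holding $\Theta(n)$ molecules back and forth more than polylogarithmically often, however slowly it does so within polynomial time.

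## 5 Limitations of CRNs with bounded fuel

We now turn to what a CRD can decide. Theorems 5.1, 5.2 and 5.4 allow leaders and errors, and they make no assumption about how data is encoded.

### 5.1 Polynomial fuel gives only polynomial time

**Theorem 5.1.** For every reversible CRD there is a deterministic algorithm with the following property. Its input is $D$ and an $L$-bounded experiment with $n$ initial molecules, whose rate constants and reading time are rationals with $\mathrm{poly}(L)$ bits. If the experiment outputs $o$ with fuel $D$, then the algorithm finds $o$ in time $\mathrm{poly}(n,D,L)$.

*Proof.* Suppose that the events of Definition 2.1 and Theorem 4.1 both occur, which has probability at least $0.8$. Then $\sigma(0,t)\le D+L^3$ at every step up to time $\tau$. So all counts stay at most

$$K=2n+L^C(D+L^3+1).$$

Stop the Markov chain when a count exceeds $K$. The probability that it has not stopped and has output $1$ at time $\tau$ is at least $0.8$ if $o=1$, and at most $0.1$ if $o=0$.

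The generator $G$ of the stopped chain has at most $(K+1)^d$ rows, and $\ln(1+\|\tau G\|)=O(L+\log K)$. For a suitable $k=O(L+\log K)$, the matrix $I+2^{-k}\tau G$ is substochastic, and its $2^k$-th power is within $0.01$ of $e^{\tau G}$ in maximum row sum. Compute this power by $k$ squarings, rounding down to $O(k+\log K)$ bits. Each squaring at most doubles the previous error, so this precision suffices to find $o$. ∎

In particular, suppose that the input is given in unary, the rate constants and reading time are computable in polynomial time, and both $L$ and $D$ are polynomial. Then the language decided is in $\mathsf P$, although the CRD may run for exponential time. With unlimited fuel, the register machine simulation of [20] decides every unary language in $\mathsf{PSPACE}$ in exponential time. Brownian computers with polymers or a growing set of species do so with polynomial fuel [3, 14, 21].

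The proof shows the reason for this gap. In a fixed CRN, fuel $D$ gives access to only $O(\log(n+D+L))$ bits of memory.

### 5.2 Impossibility of cheaply deciding non-counting predicates

Theorem 4.1 leaves open the possibility of computing without changing any large count by much. We next show that such a CRD cannot notice one extra molecule of a plentiful species.

**Theorem 5.2.** For every reversible CRD there is $\varepsilon>0$ such that the following holds. Suppose that an $L$-bounded experiment from $x$ outputs $o$ with fuel $D$. Suppose that the experiment from $x+\{X\}$, with the same rate constants and reading time, is $L$-bounded and outputs $1-o$ with some amount of fuel. Then $D+L^3\ge x(X)^\varepsilon$.

The idea resembles the polynomial method in Boolean complexity. We extend the acceptance probability to complex counts of $X$. Dissipation bounds its growth in the complex plane, in the way that degree bounds the growth of a polynomial, and a Bernstein-type inequality then bounds its derivative.

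**Lemma 5.3.** Consider a detailed balanced system, a configuration $x$ with $x(X)=m\ge1$, and a number $\rho\ge1$. Let $U\ni x$ be a finite set of configurations $y$ with $|y(X)-m|\le\rho$. Let $A\subseteq U$ and

$$\Delta=\ln\sum_{y\in U}e^{F(x)-F(y)}.$$

Let $p_0$ be the probability that the chain from $x$ stays in $U$ until time $\tau$ and is then in $A$. Let $p_1$ be the same probability with $x,U,A$ all translated by $\{X\}$. Then $|p_1-p_0|=O((\Delta+1)\rho/m)$, uniformly in $\tau$.

*Proof.* Let $z_0=c_0m/\rho$ for a small constant $c_0>0$. If $z_0<2$, the bound is trivial, so assume $z_0\ge2$. For complex $|z|\le z_0$ and integers $k$ with $|k-m|\le\rho+O(1)$, define $h_z(k)$ by

$$h_z(m)=1,\qquad h_z(k)/h_z(k-1)=k/(k+z).$$

If $c_0$ is small enough, then $|\ln h_z(k)|\le0.1$.

Put $\pi_z(y)=e^{-F(y)}h_z(y(X))$. For an edge $e$ with spectator $u$, put $c_z(e)=c(e)h_z(u(X))$. For functions $f$ on $U$, extended by zero, define

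$$(G_zf)(y)=\frac1{\pi_z(y)}\sum_{e=\{y,y'\}}c_z(e)\big(f(y)-f(y')\big),\qquad p(z)=(e^{-\tau G_z}\mathbf 1_A)(x).$$

The function $p$ is holomorphic. For real $z$, the matrix $-G_z$ generates a Markov chain killed on leaving $U$, so $0\le p(z)\le1$. Clearly $p(0)=p_0$. Since $h_1(k)=(m+1)/(k+1)$, the weights $\pi_1$ and $c_1$ are those of the translated configurations and edges, up to one common factor. So $p(1)=p_1$.

We now bound $p(z)$ for complex $z$, working in $\ell^2(U,e^{-F})$. For $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$,

$$\sum_y\pi_z(y)\overline{f(y)}\,\big((\lambda+G_z)f\big)(y)=\lambda\sum_y\pi_z(y)|f(y)|^2+\sum_{e=\{y,y'\}}c_z(e)|f(y)-f(y')|^2.$$

The angle between the two terms on the right is at most $3\pi/4+0.2<\pi$. So the right side has modulus at least a constant times $|\lambda|\,\|f\|_2^2$. By Cauchy–Schwarz, $\|(\lambda+G_z)^{-1}\|=O(1/|\lambda|)$.

Integrate $e^{\lambda\tau}(\lambda+G_z)^{-1}$ along the rays $\arg\lambda=\pm3\pi/4$, joined by an arc of radius $1/\tau$ to the right of the origin. This gives $\|e^{-\tau G_z}\|=O(1)$. Therefore $|p(z)|=O(e^{\Delta/2})$.

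Rescale by $\zeta=z/z_0$. On each half of the unit disc, the subharmonic function $\ln|p|$ is at most $0$ on the real diameter and at most $O(\Delta+1)$ on the arc. The harmonic measure of the arc at $\zeta$ is $\frac2\pi\big|\arg\frac{1+\zeta}{1-\zeta}\big|$, which is $O(|\operatorname{Im}\zeta|)$ for $|\zeta|\le3/4$. So $|p|=O(1)$ within distance $1/(4(\Delta+1))$ of $[-1/2,1/2]$. Cauchy's estimate gives $|dp/d\zeta|=O(\Delta+1)$ on that interval. Hence $|p(1)-p(0)|=O((\Delta+1)/z_0)$. ∎

*Proof of Theorem 5.2.* Let $m=x(X)$ and $\varepsilon=1/(2C+4)$, with $C$ from Theorem 4.1. Suppose that $D+L^3<m^\varepsilon$. Then $m$ is large, and $L'=\lfloor m^{2\varepsilon}\rfloor\ge L$.

Apply Theorem 4.1 with both $L$ and $L'$. With probability at least $0.85$, the experiment from $x$ succeeds, and at every step up to time $\tau$ we have $\sigma(0,t)\le D+L^3$ and

$$|x_t(X)-m|\le m/L'+L'^C(D+L^3+1)\le2m/L'.$$

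Pass to the detailed balanced system of Lemma 3.2, and let $\hat x$ be its initial configuration. Put $\rho=2m/L'$. Let $U$ be the set of configurations $y$ with

$$\|y\|\le e^{7L},\qquad |y(X)-m|\le\rho,\qquad F(y)\ge F(\hat x)-D-L^3-1.$$

Let $A$ be the set of configurations in $U$ with output $o$. Then $p_0\ge0.8$. Every configuration in $U$ contains $X$, so adding one more $X$ does not change its output. Since the second experiment outputs $1-o$, we have $p_1\le0.2$.

But $\Delta\le D+L^3+O(L)=O(m^\varepsilon)$. So Lemma 5.3 gives $0.6\le O(m^\varepsilon/L')=O(m^{-\varepsilon})$, a contradiction. ∎

We can now classify the semilinear predicates.

**Theorem 5.4.** Let $\phi$ be semilinear. If $\phi$ is a counting predicate, then some reversible CRD decides it in polynomial time with fuel $O(\log n)$. Otherwise, every reversible CRD that decides it in polynomial time needs fuel $n^{\Omega(1)}$.

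*Proof.* Let $u_i$ be the $i$-th unit vector. A counting predicate depends only on the values $\min(x_i,k)$, for some $k$. Use a leader $K_j$ whose index $j$ is a vector with entries in $\{0,\dots,k\}$. It starts as $K_0$, votes $\phi(j)$, and is the only voter. Whenever $j_i<k$, include the reactions

$$K_j+X_i\rightleftharpoons K_{j+u_i},$$

with forward rate constant $1$ and reverse rate constant $1/n$. By a large constant time, with probability at least $0.9$, the forward reactions have finished and no reverse reaction has occurred. There are $O(1)$ forward reactions, each dissipating $O(\log n)$.

Now suppose that $\phi$ is not a counting predicate. Then for some $i$, the coordinate $x_i$ is unbounded on the set $\{x\mid\phi(x)\ne\phi(x+u_i)\}$. This set is semilinear, so it contains a ray $\{b+tp\mid t\in\mathbb N\}$ with $p_i>0$. For every large $n$, it therefore contains an input with $\|x\|<n$ and $x_i=\Omega(n)$. Apply Theorem 5.2 with $L=O(\log n)$. ∎

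For all-voting CRDs, which are the setting of the negative results in [10], we get a nearly tight bound.

**Corollary 5.5.** For all-voting reversible CRDs running in polynomial time, majority and parity each need fuel $n/\mathrm{polylog}(n)$, and fuel $O(n\log n)$ suffices.

*Proof.* Choose an input with $\Omega(n)$ copies of an input species that votes against the correct answer. The count of this species must fall to $0$, so Theorem 4.1 gives the lower bound.

For the upper bound, the all-voting CRDs for majority and parity in [10] terminate after $O(n)$ reactions. Give these reactions rate constant $1$, and add their reverses with rate constant $n^{-4}$. With probability at least $0.9$, the CRD finishes in time $O(n)$ and no reverse reaction occurs. Each forward reaction dissipates $O(\log n)$. ∎

## 6 Conclusion

We studied how much a CRN gains when its reactions are reversible and it is charged only for the free energy it dissipates. Up to polylogarithmic factors, it gains nothing in its ability to move molecules: every large change in a count is paid for in proportion to its size. So a bounded fuel supply limits reversible CRNs much as execution boundedness limits irreversible ones. Computing cheaply by computing slowly requires a way to store data other than the counts of a fixed set of species.

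Our bounds are not all tight. The exponent $C$ grows rapidly with the number of species, and the exponent in Theorem 5.4 is correspondingly small. The main remaining question is this: *Does every non-counting semilinear predicate need fuel $n^{1-o(1)}$, even when only a leader votes?* It would also be interesting to know whether the running time in Theorem 5.1 can be made nearly linear in $n+D$ when $L=O(\log n)$.
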